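# A counting proof that exact minimum-bandwidth regenerating codes are complete-graph codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rashmi, Shah, Kumar and Ramchandran constructed exact minimum-bandwidth regenerating (MBR) codes by placing code symbols on the edges of a complete graph. They proved that every linear exact MBR code has this structure on every set of $d+1$ nodes. We give a proof that consists of one application of the pigeonhole principle and one substitution. It uses no dimensions, no entropy and no bound on what a node stores, so it applies unchanged to nonlinear codes over any finite alphabet. The three subspace results on which the original proof rests follow as a corollary.

## 1. Known results and what is new

In a regenerating code [2], a file is stored on $n$ nodes. Any $k$ nodes can recover the file, and any node can be rebuilt from $\beta$ symbols sent by each of any $d$ others. At the MBR point, a node stores $\alpha=d\beta$ symbols and the file has $B=\bigl(kd-\binom k2\bigr)\beta$ symbols.

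Rashmi, Shah, Kumar and Ramchandran [1] constructed exact-repair MBR codes for $n=d+1$. They label the edges of the complete graph with the symbols of an MDS codeword, and each vertex stores the labels of its edges. Their main theorem says that this structure is forced:

> **[1, Theorems 4 and 5].** Every linear exact MBR code with $n=d+1$ has the subspace properties and the structure of the complete-graph code. For general $n$, a linear code is an exact MBR code if and only if every $d+1$ of its nodes have this structure.

"Structure" is meant up to a change of basis in each node and the choice of the vectors on the edges. The same paper contains a separate minimum-storage construction, which is not our subject.

**Previous proofs.** Let $W_i$ be the subspace stored by node $i$. The proof in [1] has four stages.

1. A chain of dimension inequalities gives $\dim W_i=\alpha$ (Lemma 1).
2. A second pass through the chain gives the intersection dimensions, in particular $\dim(W_i\cap W_j)=\beta$ (Corollary 2).
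3. A further count shows that the subspace sent from $j$ to $i$ lies in $W_i$ and has dimension $\beta$, so it equals $W_i\cap W_j$ (Lemma 3).
4. Each node is rewritten in terms of these intersections (Theorem 4).

The most economical version I know is the single-failure case of Wang and Zhang's argument for cooperative codes [3, Lemma 1 and Properties 1–3]. It obtains the node and pairwise intersection dimensions from a single chain, and then carries out stage 3.

Shah, Rashmi, Kumar and Ramchandran [4, Properties 1–3] proved entropy versions of the dimension formulas. From these, Shah [5] and Krishnan and Kumar [6, §II] showed that a symbol stored in two nodes is determined by the repair message between them. A nonlinear form of the theorem can also be extracted from their calculations. All these arguments first compute how much a node holds and how much two nodes share.

**What is new.** The contribution is a proof that needs neither quantity. We show directly that the message from $i$ to $j$ determines the message from $j$ to $i$, by an explicit rule:

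> *Run the repair of node $j$ with the true message from $i$ and zeros from all other helpers. The resulting node may hold the wrong data, but it sends the correct message to $i$.*

The theorem follows immediately. The proof assumes neither linearity nor the storage bound.

Step 1 below is the standard cut-set count of [2], in the form that lists only repair messages, as in [7, §1]. We prove it in full. Step 2 is the new step, and is in the spirit of cut-and-paste arguments in communication complexity.

## 2. Statement

Fix $1\le k\le d\le n-1$ and put
$$b=d+(d-1)+\dots+(d-k+1)=kd-\binom k2 .$$
This is the number of edges of the complete graph on $d+1$ vertices that meet a given set of $k$ vertices.

Let $A$ be a finite set of possible repair messages, one of which is called $0$. Let $F$ be a set of $|A|^b$ possible files. The setting of [1] is $A=\mathbb F_q^{\beta}$ and $F=\mathbb F_q^{B}$, where $B=b\beta$.

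Everything stored or sent is a function on $F$. For two such functions, $u$ **determines** $v$ if $v=\varphi\circ u$ for some map $\varphi$. They are **equivalent**, written $u\equiv v$, if each determines the other. Equivalent functions differ only by a renaming of their values. For linear maps, this renaming is a change of basis.

**Definition.** Node contents $X_1,\dots,X_n$ form an **exact MBR code** if:

* **(R)** Any $k$ of the $X_i$ together determine the file.
* **(E)** For every node $i$ and every set $D$ of $d$ other nodes, there are messages $m_{j\to i}:F\to A$, for $j\in D$, such that $X_j$ determines $m_{j\to i}$ and the $d$ messages together determine $X_i$.

The messages may depend on $D$. The code is **linear** if the contents and messages are linear maps.

**Definition.** A set $T$ of $d+1$ nodes is a **complete-graph code** if there are edge labels $e_{ij}=e_{ji}:F\to A$, for distinct $i,j\in T$, such that:

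* **(G1)** $X_i\equiv(e_{ij})_{j\in T\setminus\{i\}}$ for every $i\in T$.
* **(G2)** For any $k$ vertices of $T$, the $b$ labels on the edges meeting them determine the file.

For linear labels, (G2) says that the $B$ vectors on these edges are linearly independent. This is the condition on the edge vectors in [1, §III-A].

**Theorem 1.** *The contents $X_1,\dots,X_n$ form an exact MBR code if and only if every set $T$ of $d+1$ nodes is a complete-graph code. The same equivalence holds for linear codes and linear labels.*

*If $k\ge2$, then for every choice of repair messages within $T$ we have $m_{i\to j}\equiv m_{j\to i}$, and these messages can be taken as the labels.*

We have not imposed the storage bound $\alpha=d\beta$. It follows from (G1), which allows $X_i$ at most $|A|^d$ values. The theorem therefore holds whether or not this bound is included in the definition.

## 3. Proof

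**If.** Any $k$ nodes lie in some set of $d+1$ nodes, so (G1) and (G2) give (R). To repair $i$ from $D$, take $T=D\cup\{i\}$ and let each $j\in D$ send $e_{ij}$.

**Only if, for $k\ge2$.** Number the nodes of $T$ as $1,\dots,d+1$. For each node, fix messages that repair it from the other $d$. Let $Y_i=(m_{j\to i})_{j\ne i}$ be what node $i$ receives. By (E), $Y_i$ determines $X_i$, and hence everything that node $i$ sends.

*Step 1: pigeonhole.* Consider the list of $b$ messages
$$L=(m_{j\to i}\;:\;1\le i\le k,\ \ i<j\le d+1).$$
By induction, $L$ determines $Y_1,\dots,Y_k$: the entries $m_{j\to i}$ of $Y_i$ with $j>i$ are in $L$, and those with $j<i$ are determined by the earlier $Y_j$. So $L$ determines $X_1,\dots,X_k$, and by (R) the file. Thus $L:F\to A^b$ is injective. Since $|F|=|A|^b$, it is also surjective.

*Step 2: substitution.* Write $Y_2=(m_{1\to2},Z)$, where $Z=(m_{3\to2},\dots,m_{d+1\to2})$. Since $Y_2$ determines what node 2 sends, there is a map $\varphi$ with
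$$m_{2\to1}=\varphi(m_{1\to2},Z).$$
Now $Y_1$ and $Z$ are disjoint parts of $L$. By surjectivity, we can replace any file by one with the same $Y_1$ and with $Z=(0,\dots,0)$. This changes neither $m_{2\to1}$, which is an entry of $Y_1$, nor $m_{1\to2}$, which $Y_1$ determines. Hence, for every file,
$$m_{2\to1}=\varphi(m_{1\to2},0,\dots,0).$$
The numbering of $T$ was arbitrary, so $m_{i\to j}\equiv m_{j\to i}$ for all distinct $i,j\in T$.

*Conclusion.* Let $e_{ij}=e_{ji}$ be either of these two messages. The content $X_i$ determines the messages that $i$ sends and is determined by the messages that $i$ receives. Both lists are equivalent to $(e_{ij})_{j\ne i}$. This proves (G1), and (G2) then follows from (R). If the messages are linear, so are the labels.

**Only if, for $k=1$.** In this degenerate case every node stores the whole file, and $b=d$. Give $A$ an abelian group structure, using the existing one in the linear case. Write the file as $(c_1,\dots,c_d)\in A^d$, and put
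$$c_0=c_1+\dots+c_d,\qquad e_{ij}=c_{(i+j)\bmod(d+1)}.$$
Each vertex sees all but one of $c_0,\dots,c_d$, and these determine the file. So (G1) and (G2) hold. ∎

## 4. The construction and the subspace properties

Theorem 1 uses nothing from this section. We include it to recover the remaining assertions of [1] about the existence and structure of MBR codes.

**Existence (the construction of [1]).** Let $n=d+1$ and $q\ge\binom n2$, and assign distinct points $a_{ij}\in\mathbb F_q$ to the edges. Regard the file as $\beta$ polynomials of degree less than $b$, and let $e_{ij}$ be the list of their values at $a_{ij}$. Node $i$ stores $(e_{ij})_{j\ne i}$. Any $b$ labels determine the file by interpolation, so this is an exact MBR code by the "if" direction.

Any MDS code of length $\binom n2$ and dimension $b$ works equally well. Constructions for all $n$ are given in [8], and complete-graph codes over smaller fields in [6, 9].

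**Subspace properties.** For a linear map $u$ on $F=\mathbb F_q^B$, let $\langle u\rangle\subseteq F^*$ be the span of its coordinate functionals. This is the annihilator of $\ker u$, so equivalent linear maps give the same subspace. Put $W_i=\langle X_i\rangle$.

**Corollary 2** ([1, Lemma 1, Corollary 2 and Lemma 3]). *In a linear exact MBR code with $k\ge2$, consider any linear repair of a node $i$ from a set $D$ of $d$ other nodes. Then:*

1. *For each $j\in D$, we have $\langle m_{j\to i}\rangle=W_i\cap W_j$, and this space has dimension $\beta$.*
2. *$W_i=\bigoplus_{j\in D}(W_i\cap W_j)$, so $\dim W_i=d\beta$.*
3. *For $M\subseteq D$ with $|M|<k$, we have $\dim\bigl(W_i\cap\sum_{j\in M}W_j\bigr)=|M|\beta$.*

*Proof.* Apply Theorem 1 to $T=D\cup\{i\}$, using the given repair for node $i$. Put $E_{st}=\langle e_{st}\rangle$. Then $\langle m_{j\to i}\rangle=E_{ij}$, and (G1) gives $W_s=\sum_{t\in T\setminus\{s\}}E_{st}$.

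Choose a set of $k$ vertices of $T$ containing $M\cup\{i\}$. By (G2), the $b$ edge spaces meeting this set span $F^*$, which has dimension $b\beta$. Each has dimension at most $\beta$, so each has dimension exactly $\beta$ and their sum is direct.

Both $W_i$ and $\sum_{j\in M}W_j$ are sums of some of these direct summands. Their intersection is therefore the sum of the summands they share. Thus
$$W_i=\bigoplus_{j\in D}E_{ij},\qquad W_i\cap\sum_{j\in M}W_j=\bigoplus_{j\in M}E_{ij}.$$
Taking $M=\{j\}$ gives $W_i\cap W_j=E_{ij}$, and all three claims follow. ∎

The hypothesis $k\ge2$ is implicit in [1] and explicit in [4]. It is needed here: when $k=1<d$, every $W_i\cap W_j$ equals $F^*$, which has dimension $d\beta>\beta$.

## 5. Two further uses of the argument

Assume $k\ge2$ and keep the notation of Section 3.

**The labels are canonical, even without linearity.** Suppose $u$ is determined by $X_1$ and also by $X_2$. Then $Y_1$ determines $u$, and $u=\psi(m_{1\to2},Z)$ for some $\psi$. The substitution of Step 2 gives $u=\psi(m_{1\to2},0,\dots,0)$.

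So $m_{1\to2}$ is known to both nodes, and it determines every function known to both. This characterizes it up to equivalence. In particular, up to a renaming of values, a repair message depends neither on the other helpers nor on the repair scheme.

**The entropy model.** In the model of [4], the file is a random variable and messages are bounded in entropy. There the same two steps give a quantitative statement.

**Proposition 3.** *Let the file $\Phi$ have any distribution on any finite set. Assume (R) and (E), with the condition $H(m_{j\to i})\le\beta$ in place of a fixed message alphabet. Then, for repairs within any set of $d+1$ nodes,*
$$H(m_{j\to i}\mid m_{i\to j})\le b\beta-H(\Phi).$$

*Proof.* Take $i=1$ and $j=2$. As in Step 1, $L$ determines $\Phi$. It has $b$ entries and contains $Y_1$ and $Z$ as disjoint parts, so subadditivity gives
$$H(\Phi)\le H(L)\le b\beta-I(Y_1;Z).$$
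As in Step 2, $Y_1$ determines both messages between nodes 1 and 2, and $(m_{1\to2},Z)$ determines $m_{2\to1}$. Hence
$$I(Y_1;Z)\ge I(m_{2\to1};Z\mid m_{1\to2})=H(m_{2\to1}\mid m_{1\to2}).\qquad∎$$

At the MBR point $H(\Phi)=b\beta$, so opposite messages determine each other almost surely. The complete-graph structure then follows as in Section 3.
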